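\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\dd{\mathrm{d}}
\newcommand\nut{\tilde{\nu}}
\newcommand\Dd{\mathcal{D}}
\newcommand\K{\mathcal{K}}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Jac{Jac}

\title{\bf A Short Proof of the Brownian Sheet Limit\\ for Stationary Nodal Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gass and Peccati proved that the centered and rescaled nodal volume of a smooth
stationary Gaussian field with square-integrable covariance converges, in the
Skorokhod space, to a Brownian sheet. We give a short proof under weaker
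assumptions, which treats all dimensions, all codimensions and critical points at
once. To pass from the known finite-dimensional limit to the functional one, we
need only the Kac--Rice formula at four distant points and the fact that the nodal
volume of the unit cube has a finite fourth moment. We use no cumulants, no
pointwise estimates near the diagonal and no tightness criterion.

\medskip
{\bf AMS 2020:} 60G60, 60F17, 60G15.
\end{abstract}

\section{Introduction}

\subsection{Overview and motivation}

This note gives a simpler proof of the main theorem of Gass and Peccati
\cite[Thm.~1.1]{GP25}, restated below as Theorem~\ref{thm1}. That theorem turns the
central limit theorem for the nodal measure $\nu$ of a stationary Gaussian field
\cite{Gas25,AGLS25} into an invariance principle, with a Brownian sheet as the limit.

The argument of \cite{GP25}, the only one we know of, verifies the criterion of
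Bickel and Wichura \cite{BW71} for mixed moments on adjacent rectangles. It
interpolates between two estimates. One requires the order of the singularity of
the two-point Kac density. The other requires integral bounds on the cumulant
densities up to order four, over all configurations of points, colliding ones
included; these come from the general theory of \cite{AGLS25}. We replace all of
these ingredients with three elementary observations.
\begin{enumerate}
\item The fourth power of a sum is controlled by the products of four
\emph{distinct} terms and by the sum of the squares. After a box is cut into cells,
the Kac--Rice formula is therefore needed only at points far from one another.
\item At such points the centered Kac density is a smooth function of the
correlations. Symmetry and Taylor's formula give the bound that is needed.
\item The measure $\nu$ is positive. This bounds the moments of small or flat
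cells, and it allows dyadic chaining to stop at a finite scale.
\end{enumerate}
We quote three facts about nodal sets, all of which \cite{GP25} also uses: the
Kac--Rice formula, the finiteness of moments on a fixed cube, and the
one-dimensional central limit theorem. Every uniform estimate is proved here.

Each observation has antecedents. The first comes from the theory of weakly
multiplicative systems \cite{Mor76,LS78}. Bounds on off-diagonal products of
square-integrable functions of weakly correlated Gaussian vectors are due to Taqqu
\cite{Taq77} and to Bardet and Surgailis \cite{BS13}. They are commonly combined
with a splitting into sparse classes, as in the recent maximal inequalities of
Milesis and Zheng \cite{MZ26}. Lemma~\ref{lem1} is an analogue of these bounds for
a functional containing a Dirac mass. The idea of treating a Kac density as a
function of a covariance matrix, and of exploiting its symmetries, appears in
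\cite{Gas21,AGLS25}. Using monotonicity to discard the smallest scales is classical
for empirical processes; see \cite{DZ08} for random fields.

\subsection{Notation}

A \emph{box} is a product of $d$ bounded intervals of the form $(a,b]$. For
$t\in\R_+^d$ we put $(0,t]=\prod_j(0,t_j]$ and $[0,t]=\prod_j[0,t_j]$. We write
$|A|$ for the Lebesgue measure of a set, $|\ell|$ for the sum of the entries of a
multi-index, $\|\cdot\|_p$ for $L^p$ norms and $\|\cdot\|$ for Euclidean and
operator norms. For a matrix $T$, let $\Jac T=\det(TT^\top)^{1/2}$. The letter $C$
denotes finite constants that depend only on the law of the field.

Let $\Dd$ be the Skorokhod space of c\`adl\`ag functions on $[0,1]^d$ \cite{Neu71}.
It is a separable metric space, and its distance is at most the uniform distance.
The \emph{Brownian sheet} $W$ is the continuous centered Gaussian field on $[0,1]^d$
with covariance $\prod_j\min(s_j,t_j)$.

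\subsection{Setting}

Fix $1\le k\le d$ and a centered stationary Gaussian field $f:\R^d\to\R^k$. For a
bounded Borel set $A$, put
\[
\nu(A)=\mathcal H^{d-k}\big(A\cap f^{-1}(0)\big),\qquad
\nut(A)=\nu(A)-\E\,\nu(A),
\]
where $\mathcal H^{d-k}$ is the Hausdorff measure. We make three assumptions.
\begin{itemize}
\item[(A1)] Either $f$ is of class $C^4$ and $(\partial^\alpha f(0))_{|\alpha|\le3}$
is non-degenerate, or $f=\nabla h$ for a stationary Gaussian field $h$ of class
$C^5$ such that $(\partial^\alpha h(0))_{|\alpha|\le4}$ is non-degenerate. In both
cases, $(f(0),f(x))$ is non-degenerate for $x\ne0$.
\item[(A2)] The covariance function of $(f,\nabla f)$ is square-integrable on $\R^d$.
\item[(A3)] The limiting variance
$\gamma_2=\lim_{R\to\infty}R^{-d}\Var\nu([0,R]^d)$ is positive.
\end{itemize}
The limit in (A3) exists and is finite under (A1) and (A2) \cite{Gas25}. Under (A1),
the zero set is almost surely a submanifold of codimension $k$, and a theorem of
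Gass and Stecconi \cite[Thms.~1.2 and 1.5, with $p=4$]{GS24} states that
\begin{equation}\label{e:local}
\E\big[\nu([0,1]^d)^4\big]<\infty;
\end{equation}
see also \cite{AL23}. By stationarity, $\E\,\nu(A)=\rho|A|$ for some finite
constant $\rho$.

\begin{remark}
Every field considered in \cite{GP25} satisfies these assumptions. Hypotheses $(H1)$
and $(\widetilde H1)$ there are the two cases of (A1), with more derivatives and
more points. (In the gradient case it is enough to know that the derivatives of $h$
of orders $1$ to $5$ are non-degenerate: by stationarity, a linear relation among
those of orders $0$ to $4$ holds at every point and can be differentiated.)
Hypothesis $(H2)$ bounds the covariance and its derivatives up to order $7$ by a
square-integrable radial function, so it implies (A2). Square-integrability is
understood on $\R^d$, as in the proofs of \cite{GP25} and in the decay threshold
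$d/2$ given there. Finally, $(H3)$ is (A3).
\end{remark}

\subsection{Main results}

For $R>0$, define
\[
\nut_R(A)=\frac{\nut(RA)}{\sqrt{\gamma_2}\,R^{d/2}},\qquad
\xi_R(t)=\nut_R([0,t]),\quad t\in[0,1]^d.
\]
Our starting point is the same as that of \cite{GP25}, namely the central limit
theorem of \cite[Thms.~1.5 and 1.7]{Gas25}. Under (A1)--(A3), for every bounded,
compactly supported Borel function $\phi$,
\begin{equation}\label{e:clt}
\int\phi\,\dd\nut_R\ \xrightarrow{\ \rm law\ }\ \mathcal N(0,\|\phi\|_2^2),
\qquad R\to\infty.
\end{equation}
Applied to linear combinations of indicators, this says that $\xi_R$ converges to
$W$ in the sense of finite-dimensional distributions.

\begin{theorem}\label{thm1}
Assume {\rm(A1)--(A3)}. As $R\to\infty$, the field $\xi_R$ converges in distribution
in $\Dd$ to the Brownian sheet $W$. Moreover,
$\sup_{R\ge2}\E\big[\sup_t|\xi_R(t)|^4\big]<\infty$.
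\end{theorem}

The first assertion contains \cite[Thm.~1.1]{GP25}. The second is a by-product of
the proof, and implies that the moments of $\sup_t|\xi_R(t)|$ of every order
$p\in(0,4)$ converge too. Both rest on the following estimate for a single box.

\begin{theorem}\label{thm2}
Assume {\rm(A1)} and {\rm(A2)}. For every box $B$ with side lengths
$t_1,\dots,t_d>0$,
\[
\E\big[\nut(B)^4\big]\le C\,|B|\prod_{j=1}^d(1+t_j).
\]
\end{theorem}

For small boxes this bound is only linear in $|B|$, which cannot be improved when
$k=d$. Criteria of Kolmogorov type ask for a higher power of the volume, and
\cite[Thm.~1.4]{GP25} obtains one by turning to mixed moments. We neither use nor
reprove that inequality: the positivity of $\nu$ makes the linear bound sufficient.

\section{Proof}

\subsection{Kac--Rice formula at distant points}

Let $U=\Var(f(0))^{-1/2}f$, which has the same zeros as $f$. Complete the entries of
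$U(0)$ to an orthonormal basis of the Gaussian space spanned by the entries of
$(U(0),\nabla U(0))$, and form the same linear combinations at every point $x$. This
gives a stationary field $Y=(U,V)$, with values in some $\R^k\times\R^q$, such that
$Y(x)$ is a standard Gaussian vector and $\nabla U(x)=\Lambda(Y(x))$ for a fixed
linear map $\Lambda$. Put
\[
r(x)=\big\|\E[Y(0)Y(x)^\top]\big\|.
\]
The function $r$ is even and uniformly continuous, and lies in $L^2(\R^d)$ by (A2).
Hence it tends to $0$ at infinity. Fix an integer $L\ge1$ such that $r(x)\le1/4$
whenever $\|x\|\ge L$.

Let $A_1,\dots,A_p$ be boxes such that $(U(x_1),\dots,U(x_p))$ is non-degenerate,
with density $\psi_x$, for all $x$ in the closure of $A_1\times\dots\times A_p$. The
Kac--Rice formula states that
\begin{equation}\label{e:KR}
\E\prod_{i=1}^p\nu(A_i)=\int_{A_1\times\dots\times A_p}
\E\Big[\prod_{i=1}^p\Jac\nabla U(x_i)\Bigm|U(x_1)=\dots=U(x_p)=0\Big]\psi_x(0)\,\dd x.
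\end{equation}
See \cite[Ch.~6]{AW09}, or apply \cite[Thm.~2.2]{AAL23} to the field
$x\mapsto(U(x_1),\dots,U(x_p))$. If $(Y(x_1),\dots,Y(x_p))$ has a density, then the
integrand in \eqref{e:KR} is the integral of that density against
$\kappa^{\otimes p}$, where
\[
\kappa(\dd u,\dd v)=\Jac\Lambda(0,v)\,\delta_0(\dd u)\,\dd v .
\]
To account for the centering, set $\mu=\kappa-\rho\,\dd u\,\dd v$. This signed
measure has polynomial growth and is invariant under $(u,v)\mapsto(-u,-v)$. By
\eqref{e:KR} with $p=1$, the standard Gaussian density $\varphi$ satisfies
$\int\varphi\,\dd\mu=\rho-\rho=0$.

Let $\K$ be the compact set of families $\Gamma=(\Gamma_{ij})_{1\le i<j\le4}$ of
square matrices of size $k+q$ with all $\|\Gamma_{ij}\|\le1/4$. For $\Gamma\in\K$,
the symmetric matrix with identity blocks on the diagonal and blocks $\Gamma_{ij}$
above it has its spectrum in $[1/4,7/4]$. Let $\varphi_\Gamma(y_1,\dots,y_4)$ be the
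centered Gaussian density with this covariance, and define
\[
G(\Gamma)=\int\varphi_\Gamma\,\dd\mu^{\otimes4}.
\]
On a neighborhood of $\K$, every derivative of $\varphi_\Gamma(y)$ in $\Gamma$ is
bounded by a polynomial in $y$ times $e^{-\|y\|^2/4}$. Thus $G$ is $C^\infty$ there.

Now let $A_1,\dots,A_4$ be boxes at mutual distance at least $L$. For $x$ in the
closure of their product, the matrices $\Gamma_{ij}(x)=\E[Y(x_i)Y(x_j)^\top]$ form
an element $\Gamma(x)$ of $\K$, and
\begin{equation}\label{e:centered}
\E\prod_{i=1}^4\nut(A_i)=\int_{A_1\times\dots\times A_4}G(\Gamma(x))\,\dd x .
\end{equation}
Indeed, expand $\prod_i(\nu(A_i)-\rho|A_i|)$ on the left and
$(\kappa-\rho\,\dd u\,\dd v)^{\otimes4}$ on the right. Integrating a variable
against Lebesgue measure produces the marginal density of the others, so the two
expansions agree term by term by \eqref{e:KR}.

\subsection{Off-diagonal estimate}

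The symbol $\sum^{\ne}$ denotes a sum over ordered quadruples of pairwise distinct
indices.

\begin{lemma}\label{lem1}
If $Q_1,\dots,Q_N$ are boxes at mutual distance at least $L$, all contained in a box
$B$, then
\[
\sum\nolimits^{\ne}\big|\E[\nut(Q_{i_1})\nut(Q_{i_2})\nut(Q_{i_3})\nut(Q_{i_4})]\big|
\le C|B|^2 .
\]
\end{lemma}

\begin{proof}
For $\Theta\in\K$ and $z\in[-1,1]^4$, let $H(z)=G\big((z_iz_j\Theta_{ij})_{i<j}\big)$.
Changing the sign of $z_i$ amounts to changing the sign of $y_i$ in the density,
which preserves $\mu$. So $H$ is even in each variable. If $z_i=0$, the density is
$\varphi(y_i)$ times a function of the other variables, so $H(z)=0$. Therefore
$H=\partial_iH=0$ on $\{z_i=0\}$, and these identities survive differentiation in
the other variables. Taylor's formula, applied in each variable in turn, gives
\begin{equation}\label{e:taylor}
|H(z)|\le z_1^2z_2^2z_3^2z_4^2\,
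\sup_{[-1,1]^4}|\partial_1^2\partial_2^2\partial_3^2\partial_4^2H|
\le C z_1^2z_2^2z_3^2z_4^2 .
\end{equation}
By compactness, $C$ does not depend on $\Theta$.

For $x\in(\R^d)^4$, write $r_{ij}=r(x_i-x_j)$ and $w_i=\max_{j\ne i}r_{ij}$. If the
four points are at mutual distance at least $L$, take $z_i=2\sqrt{w_i}\le1$. Then
$\|\Gamma_{ij}(x)\|=r_{ij}\le\sqrt{w_iw_j}=z_iz_j/4$, so
$\Gamma_{ij}(x)=z_iz_j\Theta_{ij}$ for some $\Theta\in\K$. By \eqref{e:taylor},
\[
|G(\Gamma(x))|\le C\,w_1w_2w_3w_4 .
\]
The sets $Q_{i_1}\times\dots\times Q_{i_4}$ are disjoint subsets of $B^4$. In view
of \eqref{e:centered}, it remains to integrate $w_1w_2w_3w_4$ over $B^4$. Where
$r_{12}$ is the largest of the six numbers $r_{ij}$, this product equals
$r_{12}^2w_3w_4\le r_{12}^2(w_3^2+w_4^2)/2$. Hence, by symmetry,
\[
\int_{B^4}w_1w_2w_3w_4\,\dd x\le6\int_{B^4}r_{12}^2w_4^2\,\dd x
\le6\int_{B^4}r_{12}^2\,(r_{14}^2+r_{24}^2+r_{34}^2)\,\dd x\le18\,\|r\|_2^4\,|B|^2 .
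\]
In the last step we integrated first in $x_4$ and then in $x_2$.
\end{proof}

\subsection{Fourth moment estimate}

The next inequality disposes of all products with a repeated index.

\begin{lemma}\label{lem2}
For all real numbers $a_1,\dots,a_N$,
\[
\Big(\sum_i a_i\Big)^4\le2\sum\nolimits^{\ne}a_{i_1}a_{i_2}a_{i_3}a_{i_4}
+114\,N\sum_i a_i^4 .
\]
\end{lemma}

\begin{proof}
Let $p_j=\sum_ia_i^j$. We have $p_4\le p_2^2$ and
$2|p_1p_3|\le2|p_1|p_2^{3/2}\le p_1^2p_2+p_2^2$. Newton's identities then give
\begin{align*}
\sum\nolimits^{\ne}a_{i_1}a_{i_2}a_{i_3}a_{i_4}
&=p_1^4-6p_1^2p_2+3p_2^2+8p_1p_3-6p_4\\
&\ge p_1^4-10p_1^2p_2-7p_2^2\ \ge\ \tfrac12p_1^4-57p_2^2 .
\end{align*}
Finally, $p_2^2\le Np_4$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
First let $Q$ be a box with sides $s_j\le1$. The unit cube contains
$\prod_j\lfloor1/s_j\rfloor\ge2^{-d}/|Q|$ disjoint translates $Q'$ of $Q$, and
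$\sum_{Q'}\nu(Q')^4\le\nu([0,1]^d)^4$ because $\nu$ is positive. Taking expectations,
and using stationarity and \eqref{e:local}, we get
\begin{equation}\label{e:cell}
\E\big[\nut(Q)^4\big]\le16\,\E\big[\nu(Q)^4\big]\le C|Q| .
\end{equation}

Now cut the $j$-th side of $B$ into $\lceil t_j\rceil$ equal parts, for each $j$.
This divides $B$ into $N=\prod_j\lceil t_j\rceil$ cells. Their sides are at most
$1$, and are at least $1/2$ in every direction in which a cut was made. Color each
cell by its position in the grid modulo $2L+1$. There are at most $(2L+1)^d$ colors,
and distinct cells of the same color are at distance at least $L$. Let $(Q_i)$ be
the cells of one color. Lemma~\ref{lem2} with $a_i=\nut(Q_i)$, Lemma~\ref{lem1} and
\eqref{e:cell} yield
\[
\E\Big[\Big(\sum_i\nut(Q_i)\Big)^4\Big]\le C|B|^2+CN\sum_i|Q_i|\le C|B|\,(|B|+N).
\]
Since $|B|\le N\le\prod_j(1+t_j)$, the theorem follows on summing over the colors
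with the triangle inequality in $L^4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\begin{proof}
Let $R\ge2$, and let $n\ge1$ be the integer such that $2^n\le R^d<2^{n+1}$. Almost
surely $\nu$ gives no mass to the coordinate hyperplanes, so $\xi_R(t)=\nut_R((0,t])$
for all $t$.

For $\ell\in\{0,\dots,n\}^d$, partition $(0,1]^d$ into the dyadic boxes of
\emph{shape} $\ell$, that is, with sides $2^{-\ell_1},\dots,2^{-\ell_d}$. Let
$M_\ell$ be the maximum of $|\nut_R(A)|$ over these boxes $A$. Their volumes add up
to $1$, and $R^{-1}\le2^{-n/d}\le2^{-\ell_j/d}$. Theorem~\ref{thm2}, applied to the
boxes $RA$, therefore gives
\begin{equation}\label{e:max}
\E[M_\ell^4]\le\sum_A\E\big[\nut_R(A)^4\big]
\le C\prod_{j=1}^d\big(R^{-1}+2^{-\ell_j}\big)\le C\,2^{-|\ell|/d}.
\end{equation}

For $t\in[0,1]^d$ and $m\ge0$, let $t^{(m)}$ be obtained by keeping $m$ binary
digits of each coordinate. Precisely, $t_j^{(m)}$ is the largest multiple of $2^{-m}$
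in $[0,1)$ that does not exceed $t_j$. Fix $m<n$. We compare $\xi_R(t^{(m)})$ with
$\xi_R(t^{(n)})$, and then $\xi_R(t^{(n)})$ with $\xi_R(t)$.

Each interval $(t_j^{(i-1)},t_j^{(i)}]$ is either empty or dyadic of length $2^{-i}$.
Taking products, we see that $(0,t^{(n)}]\setminus(0,t^{(m)}]$ is a disjoint union
of dyadic boxes whose shapes are distinct and satisfy $|\ell|>m$. Hence
\[
|\xi_R(t^{(n)})-\xi_R(t^{(m)})|\le\Sigma_m,\qquad\text{where}\quad
\Sigma_m=\sum_{\ell\in\{0,\dots,n\}^d,\ |\ell|>m}M_\ell .
\]

The remaining set $E=(0,t]\setminus(0,t^{(n)}]$ is covered by the $d$ slabs
\[
S_j=\big\{x\in(0,1]^d:\ t_j^{(n)}<x_j\le t_j^{(n)}+2^{-n}\big\}.
\]
These are dyadic boxes of distinct shapes, each with $|\ell|=n>m$. Since $\nu$ is
positive, both $\nu(RE)$ and its mean lie between $0$ and
$\sum_j\big(|\nut(RS_j)|+\rho|RS_j|\big)$. Therefore
\[
|\xi_R(t)-\xi_R(t^{(n)})|\le\sum_{j=1}^d|\nut_R(S_j)|+CR^{d/2}2^{-n}
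\le\Sigma_m+CR^{-d/2}.
\]
Neither bound depends on $t$. Adding them and using \eqref{e:max}, we obtain
\begin{equation}\label{e:approx}
\Big\|\sup_{t\in[0,1]^d}|\xi_R(t)-\xi_R(t^{(m)})|\Big\|_4
\le C\sum_{\ell\in\mathbb Z_{\ge0}^d,\ |\ell|>m}2^{-|\ell|/(4d)}+CR^{-d/2}.
\end{equation}
The sum is the tail of a convergent series. Since $\xi_R(t^{(0)})=0$, the case $m=0$
is the moment bound in the theorem.

For fixed $m$, the step function $t\mapsto\xi_R(t^{(m)})$ is an element of $\Dd$
that depends continuously on finitely many values of $\xi_R$. By \eqref{e:clt}, it
converges in distribution to $t\mapsto W(t^{(m)})$ as $R\to\infty$. The latter
converges uniformly to $W$ as $m\to\infty$, because $W$ is continuous. The right-hand
side of \eqref{e:approx} tends to $0$ when $R\to\infty$ and then $m\to\infty$. As the
uniform distance dominates the distance of $\Dd$, the usual approximation theorem for
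convergence in distribution \cite[Thm.~3.2]{Bil99} shows that $\xi_R$ converges in
distribution to $W$ in $\Dd$.
\end{proof}

\end{document}
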